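\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\ger}{\mathfrak}
\newcommand{\g}{\ger g}
\newcommand{\n}{\ger n}
\newcommand{\U}{\ger U}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HC}{\mathbf{HC}}
\newcommand{\CW}{\mathbf{CW}}
\newcommand{\ev}{{\bar0}}
\newcommand{\odd}{{\bar1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Ad}{Ad}
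\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Globalisations beyond the reductive case]{Fr\'echet globalisations of Harish-Chandra supermodules beyond the reductive case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Casselman--Wallach theorem for every Lie supergroup with finitely many connected components. A Harish-Chandra module has at most one smooth Fr\'echet globalisation of moderate growth that grows polynomially along a certain nilpotent ideal, and we give a necessary and sufficient algebraic condition for it to exist. The proof includes the Casselman--Wallach theorem for semisimple Lie groups with infinite centre. As an application, we determine the supergroups for which uniqueness holds without the additional growth condition.
\end{abstract}

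\maketitle

\section*{Introduction}

By the theorem of Casselman and Wallach \cite{cas,wal}, a Harish-Chandra module of a real reductive group has exactly one completion to a smooth Fr\'echet representation of moderate growth. As in Bernstein--Kr\"otz \cite{bk}, we speak of $SF$-representations and $SF$-globalisations. Alldridge \cite[Theorem A]{all} extended the theorem to Lie supergroups $G$ whose underlying Lie group $G_0$ is almost connected and real reductive.

This hypothesis excludes the super Poincar\'e groups, parabolic subsupergroups, and the universal covers of the superconformal groups. Outside the reductive class, the results known to us concern special families, even for Lie groups. Du Cloux \cite{dc} developed Mackey theory for smooth representations of algebraic groups, and Sun \cite{sun} used it to transfer Casselman--Wallach theory to Jacobi groups with a generic unitary central character. Champetier--Delorme \cite{cd} and Gaudillot-Estrada \cite{ge} classified the irreducible admissible representations of motion groups. Completions along the nilradical of a parabolic subgroup are globalised in Refs.~\cite{cwyz,xy}. For semisimple groups with infinite centre, Frahm--Neeb--\'Olafsson \cite[\S~6]{fno} extend the subrepresentation theorem, and point out that the available proofs of the globalisation theorem do not carry over in any obvious way.

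In general, both uniqueness and existence fail. For the motion group of the plane, the module $\C[z]$ is globalised by $\C[[z]]$, and also by the holomorphic functions on a disc that are smooth up to the boundary. For the Jacobi group, a Fock module with non-unitary central character has no $SF$-globalisation. We show that a single nilpotent ideal accounts for both phenomena.

Let $K_0\subseteq G_0$ be maximally compact, let $\ger r$ be the radical of the Lie algebra $\g_0$ of $G_0$, and let $\n$ be the ideal of $\g_0$ generated by $[\ger k_0,\ger r]$. An $SF_\n$-representation is an $SF$-representation whose growth along $\exp\n$ is polynomial. A module is \emph{$\n$-unitarisable} if it has a positive definite Hermitian form invariant under $K_0$ and $\n$.

\begin{ThA}
Let $G$ be any Lie supergroup such that $G_0$ is almost connected. A Harish-Chandra $(\g,K_0)$-module has at most one $SF_\n$-globalisation. It has one if and only if all its simple $(\g_0,K_0)$-subquotients are $\n$-unitarisable.

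Taking $K_0$-finite vectors is an equivalence from the category of these globalisations onto the Serre subcategory so described, and all morphisms between these globalisations have closed image.
\end{ThA}

If $\g_0$ is reductive, then $\n=0$ and both conditions are void, so Theorem A contains Alldridge's theorem. For real algebraic $G_0$, it gives uniqueness for the usual algebraic notion of moderate growth (Corollary \ref{cor:nash}). As an application, we decide when the growth condition along $\n$ can be omitted.

\begin{ThB}
Let $G_0$ be almost connected. The following are equivalent:
\begin{enumerate}
\item Every Harish-Chandra $(\g,K_0)$-module has at most one $SF$-globalisation.
\item There is no continuous homomorphism $G_0^\circ\to\mathrm{SO}(n)\ltimes\R^n$ that is non-trivial on $K_0^\circ$ and whose image contains $\R^n$.
\item Every $SF$-representation of $G$ is an $SF_\n$-representation.
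\end{enumerate}
\end{ThB}

Theorem A (Theorem \ref{th:super}) is proved by an induction, whose starting point is the following result (Theorem \ref{th:ss}).

\begin{ThC}
The Casselman--Wallach theorem holds for every connected semisimple Lie group, whether its centre is finite or not.
\end{ThC}

The analytic input for Theorem C is a lower bound for matrix coefficients of the minimal principal series (Proposition \ref{prop:lower}), obtained by the method of Bernstein--Kr\"otz \cite{bk}. Earlier proofs continue with the Langlands classification and the discrete series. We use a homological argument in their place: the principal series are acyclic for the globalisation functor, and finiteness of the global dimension then forces this functor to be exact. Derived functors of other globalisations were studied by Kashiwara--Schmid \cite{ks}. The Artin--Rees lemma and resolutions by principal series are also used in Ref.~\cite{xy}, where the Casselman--Wallach theorem is an input.

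The induction follows the pattern of Mackey theory, as in Duflo \cite{duf} and du Cloux \cite{dc}. Admissibility forces the spectrum of an Abelian ideal to consist of compact orbits. The modules may have infinite length, and the ideal need not act semisimply. We deal with this by completing along the orbit and by tensoring with suitable finite-dimensional modules (Lemma \ref{lem:ado}). The final passage from $G_0$ to $G$ rests, as in Ref.~\cite{all}, on the finiteness of $\U(\g)$ over $\U(\g_\ev)$.

Two questions remain open. We do not list the groups for which \emph{every} Harish-Chandra module satisfies the criterion in Theorem A, although Corollary \ref{cor:par} gives a large non-reductive family. For the groups excluded by Theorem B, we do not classify the globalisations that grow faster than polynomially along $\n$.

\section{Smooth representations and $(\g,K)$-modules}

In this section, we fix our terminology and establish the formal properties of globalisations. Until the end of Section \ref{sec:even}, we consider only Lie groups and omit the subscript $0$.

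\subsection{Preliminaries and notation}

Let $G$ be a connected Lie group, $\tilde G$ its universal cover, $K$ a maximal compact subgroup, and $\ger r$ the radical of the real Lie algebra $\g$. Modules, enveloping algebras, and symmetric algebras are complex. Recall that a compact subgroup is maximal if and only if its coset space is contractible, and that $K$ maps onto a maximal compact subgroup of any quotient by a closed connected normal subgroup. The letters $C$ and $N$ denote constants that may change from line to line.

Let $|g|$ be the distance from $1$ to $g$ in a left-invariant Riemannian metric. A smooth Fr\'echet representation $(E,\pi)$ is an \emph{$SF$-representation} if for every continuous seminorm $p$, there are a continuous seminorm $q$ and some $N$ with $p(\pi(g)v)\le e^{N|g|}q(v)$. Equivalently, the topology is defined by seminorms for which the operator norm of $\pi(g)$ is locally bounded \cite[\S~2.3]{bk}. Thus, the notion is not affected by coverings.

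\begin{definition}
An ideal $\n\subseteq\g$ is \emph{adapted} if it contains $[\ger k,\ger r]$ and acts nilpotently on $\g$. An \emph{$SF_\n$-representation} is an $SF$-representation such that for every $p$, there are $q$ and $N$ with
\[
p(\pi(\exp X)v)\le(1+|X|)^Nq(v)\quad\text{for all }X\in\n,\ v\in E.
\]
\end{definition}

We fix an adapted ideal $\n$. Until the end of Section \ref{sec:even}, \emph{representation} means $SF_\n$-representation. A \emph{coefficient module} is a finite-dimensional $G$-module on which $\n$ acts nilpotently. Representations are stable under closed subrepresentations, quotients, countable products, and tensor products with coefficient modules.

Let $H$ be a closed subgroup with $G=KH$ and $\n\subseteq\ger h$, and let $F$ be a representation of $H$. Then
\[
\Ind_H^GF=\{f\in C^\infty(G,F)\mid f(gh)=h^{-1}f(g)\}
\]
is a representation of $G$. This is seen from the seminorms $\sup_Kp(f)$ and their derivatives, using $f(\exp(-X)k)=\exp(\Ad(k^{-1})X)f(k)$ for $X\in\n$. For a $(\g,K)$-module $V$, the $(\ger h,K\cap H)$-maps $\psi:V\to F$ correspond to the $(\g,K)$-maps
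\begin{equation}\label{eq:frob}
V\to\Ind_H^GF,\qquad v\mapsto\bigl(kh\mapsto h^{-1}\psi(k^{-1}v)\bigr).
\end{equation}

We write $P_\tau$ for the projection onto the isotypic component $V(\tau)$ of a $K$-type $\tau$. The module $V$ is \emph{admissible} if all $V(\tau)$ are finite-dimensional, and \emph{Harish-Chandra} if it is also finitely generated. As $\U(\g)$ is Noetherian, Harish-Chandra modules are stable under subquotients, extensions, and tensor products with finite-dimensional modules. We need the following well-known form of the Artin--Rees lemma.

\begin{lemma}\label{lem:ar}
Let $\ger b$ be a Lie algebra and $\ger u\subseteq\U(\ger b)$ an $\ad\ger b$-stable nilpotent Lie subalgebra, both of finite dimension. If $V'\subseteq V$ are finitely generated $\ger b$-modules and $j\ge1$, then $V'\cap\ger u^lV\subseteq\ger u^jV'$ for large $l$.
\end{lemma}

\begin{proof}
The Rees ring $\bigoplus_l\ger u^l\U(\ger b)t^l$ is generated by the finite-dimensional Lie algebra $\ger b\oplus\ger ut\oplus[\ger u,\ger u]t^2\oplus\dotsb$, so it is Noetherian. Hence, the submodule $\bigoplus_l(V'\cap\ger u^lV)t^l$ of $\bigoplus_l\ger u^lVt^l$ is finitely generated.
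\end{proof}

\subsection{Minimal globalisations}

A \emph{globalisation} of $V$ is a representation $E$ together with an identification of $V$ with the module $E^{(K)}$ of $K$-finite vectors. The next two lemmas are standard for reductive groups, compare \cite{bk}. They do not use that $\n$ contains $[\ger k,\ger r]$.

\begin{lemma}\label{lem:closure}
Let $V$ be an admissible $(\g,K)$-module.
\begin{enumerate}
\item If $V$ is a submodule of a representation, then its closure is $G$-invariant and globalises $V$.
\item Let $E$ globalise $V$, and let $\phi$ be a $(\g,K)$-map from $V$ to a representation. Then $\phi(P_\tau\pi(g)v)=P_\tau\pi(g)\phi(v)$ for $v\in V$, and any continuous extension of $\phi$ to $E$ is $G$-equivariant.
\item A representation of $\tilde G$ containing $V$ as a dense $\g$-submodule descends to a globalisation of $V$.
\item If $V$ has a globalisation, then so do its subquotients. If the $(\g,K)$-maps from $V$ to representations separate points, then $V$ has a globalisation.
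\end{enumerate}
\end{lemma}

\begin{proof}
A $K$-invariant Laplacian in $\U(\g)$ preserves each $V(\tau)$. Hence, for $v\in V$ and a continuous functional $\ell$, the function $\ell(\pi(g)v)$ solves an elliptic equation with analytic coefficients, and is analytic. It vanishes if $\ell(V)=0$, so $\overline V$ is invariant. Since $V(\tau)$ is closed, $P_\tau\overline V=V(\tau)$. This proves (i), and (ii) follows by applying (i) to the graph of $\phi$.

The preimage of $K$ in $\tilde G$ is connected, contains $\pi_1(G)$, and acts on $V(\tau)$ through $K$. This gives (iii). The first part of (iv) follows from (i). For the second, countably many of the maps separate points, and we apply (i) to their product.
\end{proof}

A globalisation $E$ of $V$ is \emph{minimal} if every $(\g,K)$-map from $V$ to a representation extends continuously to $E$.

\begin{lemma}\label{lem:min}
Let $E$ globalise an admissible module $V$.
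\begin{enumerate}
\item $E$ is minimal if and only if every morphism $E'\to E$ of globalisations that is the identity on $V$ is surjective. Such a morphism is then an isomorphism.
\item If $E$ is minimal, then so are its quotients and its tensor products with coefficient modules.
\item If $E_1$ and $E/E_1$ are minimal for some closed subrepresentation $E_1$, then $E$ is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
If $E$ is minimal, then the identity of $V$ extends to an inverse of $E'\to E$. Conversely, given $\phi:V\to F$, let $E'$ be the closure of its graph. The projection $E'\to E$ is injective, since its kernel has no non-zero $K$-finite vectors. If it is surjective, it is an isomorphism, and $\phi$ extends. Part (ii) follows from the definition and adjunction. Part (iii) follows from (i) and the five lemma.
\end{proof}

In particular, $V$ has at most one globalisation if and only if all its globalisations are minimal.

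\subsection{Unitarisable subquotients}

Let $\HC_\n(\g,K)$ be the category of Harish-Chandra modules whose simple subquotients are all $\n$-unitarisable. It is closed under subquotients and extensions.

\begin{lemma}\label{lem:filt}
A Harish-Chandra module $V$ lies in $\HC_\n(\g,K)$ if and only if, for each finite set $\Sigma$ of $K$-types, it has a finite filtration in which every factor is $\n$-unitarisable or contains no type from $\Sigma$. The category $\HC_\n(\g,K)$ is stable under tensor products with coefficient modules.
\end{lemma}

\begin{proof}
Subquotients of admissible $\n$-unitarisable modules are $\n$-unitarisable, by taking orthogonal complements in each $V(\tau)$. A simple subquotient containing $\tau\in\Sigma$ is a subquotient of a factor containing $\tau$. This proves sufficiency.

For necessity, use induction on $\sum_{\tau\in\Sigma}\dim V(\tau)$. If $V(\tau)\ne0$ for some $\tau\in\Sigma$, let $V_1$ be the submodule it generates and $V_2\subset V_1$ a maximal submodule. Then $V_1/V_2$ is simple and contains $\tau$, so the induction applies to $V_2$ and $V/V_1$.

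For the last claim, we may take the coefficient module $W$ to be simple, so that $\n$ acts trivially on it. Tensor with $W$ a filtration of $V$ chosen for the types occurring in $\Sigma\otimes W^*$.
\end{proof}

\subsection{An auxiliary group}\label{subs:plus}

Let $T=Z(K)^\circ$ act on $\tilde G$ by conjugation and put $G^+=T\ltimes\tilde G$. The preimage of $K$ in $\tilde G$ is $K_1\times\R^m$, with $K_1$ compact semisimple, so $K^+=T\times K_1$ is maximally compact in $G^+$. Multiplication $G^+\to G$ maps $K^+$ onto $K$, and its differential has central kernel. Thus, $\n\subseteq\g\subseteq\g^+$ is adapted for $G^+$.

A Harish-Chandra module inflates to a Harish-Chandra $(\g^+,K^+)$-module with the same submodules. By Lemma \ref{lem:closure} (iii), it also has the same globalisations. One advantage of $G^+$ is that ideals of $\g$ contained in $\n$ integrate to closed, simply connected subgroups of $\tilde G$. Another is the following lemma.

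\begin{lemma}\label{lem:ado}
Let $\ger a\subseteq\n$ be an Abelian ideal of $\g$, and $k\ge1$. There is a coefficient module $W$ of $G^+$ with an $\ger a$-linear surjection $W\to S(\ger a)/\ger a^kS(\ger a)$.
\end{lemma}

\begin{proof}
By Ado's theorem \cite[\S~7]{bou}, $\g_\C$ has a faithful finite-dimensional representation $\rho$ in which $\n$ acts nilpotently. Let $\tilde G$ act on $\U(\g)/\ker\rho$ by left multiplication, and $T$ by the adjoint action. This is a coefficient module of $G^+$ on which $\ger a_\C$ acts faithfully.

Let $\mathbf G$ be the Zariski closure of the image of $G^+$. Then $\mathbf A=\exp\ger a_\C$ is a closed normal vector subgroup. The variety $\mathbf G/\mathbf A$ is affine, so the $\mathbf A$-torsor $\mathbf G\to\mathbf G/\mathbf A$ is trivial. Hence, $\C[\mathbf A]$ embeds $\mathbf A$-equivariantly in $\C[\mathbf G]$. The polynomials on $\mathbf A$ of degree $<k$ form the dual of $S(\ger a)/\ger a^kS(\ger a)$, and their image lies in a finite-dimensional $\mathbf G$-submodule. Let $W$ be the dual of this submodule.
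\end{proof}

\section{Semisimple groups with arbitrary centre}\label{sec:ss}

In this section, we prove Theorem C and deduce the case $\n=0$ of Theorem A for connected Lie groups. All representations here are simply $SF$-representations.

\subsection{Statement and first reduction}

Let $S$ be a connected semisimple Lie group, with Iwasawa decomposition $\ger s=\ger l\oplus\ger a_{\ger s}\oplus\ger u$. The analytic subgroup $L$ of $\ger l$ need not be compact. A central subgroup that acts trivially on a dense subspace acts trivially, so it suffices to consider simply connected $S$.

\begin{theorem}[Casselman--Wallach theorem for arbitrary centre]\label{th:ss}
Let $V$ be a finitely generated $\ger s$-module on which $\ger l$ acts locally finitely, with finite-dimensional generalised isotypic components. Up to unique isomorphism, exactly one $SF$-representation of $S$ contains $V$ as a dense submodule. Homomorphisms between such modules extend to continuous maps with closed image.
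\end{theorem}

Write $L=L_1\times\exp\ger t$, where $L_1$ is compact semisimple and $\ger t$ is the centre of $\ger l$. Then $\Gamma=\{X\in\ger t\mid e^{\ad X}=1\}$ is a lattice, and the torus $\ger t/\Gamma$ acts on $S$. Until Subsection \ref{subs:base}, we put
\[
G=(\ger t/\Gamma)\ltimes S,\qquad K=(\ger t/\Gamma)\times L_1.
\]

The central elements $\exp\gamma$, $\gamma\in\Gamma$, generate a finite-dimensional commutative algebra $\mathcal A$ of $\ger s$-endomorphisms of $V$. Choosing logarithms on a basis of $\Gamma$, we find a linear map $\ell:\ger t\to\mathcal A$ with $e^{\ell(\gamma)}=\pi(\exp\gamma)$. Let $X+\Gamma$ act by $\pi(\exp X)e^{-\ell(X)}$. This makes $V$ a Harish-Chandra $(\g,K)$-module with the same endomorphisms.

By density, $\mathcal A$ acts on any $SF$-representation of $S$ containing $V$ densely, and the same formula extends that representation to $G$. A homomorphism $V\to V'$ can be viewed as an endomorphism of $V\oplus V'$. It therefore suffices to prove that
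\begin{equation}\label{eq:goal}
\parbox{0.8\textwidth}{every Harish-Chandra $(\g,K)$-module has a globalisation, and all its globalisations are minimal.}
\end{equation}
The images are then closed, because for a morphism $\phi:E\to F$, the spaces $E/\ker\phi$ and $\overline{\phi(E)}$ globalise the same module.

\subsection{The principal series}

The elements $(-X+\Gamma,\exp X)$, $X\in\ger t$, form a central vector subgroup of $G$. Let $A$ be its product with $\exp\ger a_{\ger s}$. Then $\g$ is reductive and $G=KAU$, where $U=\exp\ger u$. Put $M=Z_K(A)$, $P=MAU$, and $\delta(p)=|\det\Ad(p)|_{\ger u}|$, and let $\bar U$ be opposite to $U$.

For a finite-dimensional $P$-module $W$, let $I^\infty(W)=\Ind_P^GW$ and $I(W)=I^\infty(W)^{(K)}$. With $W^\vee=W^*\otimes\delta$, we have the invariant pairing
\[
\la f,\eta\ra=\int_K\la f(k),\eta(k)\ra\,dk=\int_{\bar U}\la f(\bar u),\eta(\bar u)\ra\,d\bar u
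\]
between $I^\infty(W)$ and $I^\infty(W^\vee)$. Let $\|\cdot\|$ be the supremum norm on $K$, and $\la\tau\ra\ge1$ the eigenvalue of $1+\Delta_K$ on $\tau$, where $\Delta_K$ is the non-negative Laplacian. We use three standard facts. The series $\sum_\tau\la\tau\ra^{-N}$ converges for large $N$, and $\dim\tau\le C\la\tau\ra^N$. The components $P_\tau v$ of a smooth vector decay faster than any power of $\la\tau\ra$. On functions of type $\tau$, we have $\|\eta\|_{C^j}\le C\la\tau\ra^N\|\eta\|$, with constants depending on $j$. Thus, to prove that a $K$-map is continuous, it suffices to bound it polynomially in $\la\tau\ra$ on the isotypic components.

\begin{proposition}[lower bound]\label{prop:lower}
Let $W_0$ be an irreducible $P$-module and $W=W_0\otimes\delta^m$, with $m$ even and large. There are $f_1,\dotsc,f_r\in I(W)$ such that for all $\tau$ and $\eta\in I(W^\vee)(\tau)$,
\[
\|\eta\|\le C\la\tau\ra^N\max\bigl\{|\la\pi(g)f_i,\eta\ra|\bigm|1\le i\le r,\ |g|\le C+C\log\la\tau\ra\bigr\}.
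\]
\end{proposition}

\begin{proof}
Choose $H\in\ger a_{\ger s}$ on which all positive roots are $\ge1$, and put $a_t=\exp tH$. Give $\ger s$ the inner product defined by the Cartan involution. Let $d=\dim\ger u$, and let $v_0\in\bigwedge^d\ger u\subseteq\bigwedge^d\ger s$ be a unit vector. Then $pv_0=\pm\delta(p)v_0$, and $gP\mapsto\R gv_0$ is an embedding of $G/P$. Every $f\in I^\infty(W)$ has the form $f(g)=f_0(g)|gv_0|^{-m}$, where $f_0\in I^\infty(W_0)$ and
\[
\|\pi(g)f_0\|\le Ce^{N|g|}\|f\|
\]
with constants independent of $m$.

For $\bar u=\exp X\in\bar U$, conjugation by $a_t$ shows that $|\bar u|\le C\log(2+|X|)$. Since unipotent orbits are closed, $X$ is a polynomial in $\bar uv_0$, so $1+|X|\le C|\bar uv_0|^N$. For large $m$, it follows that $\int_{\bar U}|f|\le C\|f\|$. The map $Jf=\int_{\bar U}f$ is thus continuous. It is onto $W$, as one sees from functions with compact support in $\bar UP/P$. Choose $f_1,\dotsc,f_r\in I(W)$ such that the $Jf_i$ form a basis.

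The element $a_t$ acts on $W_0$ by a scalar $e^{\nu t}$. Put $\kappa_t=e^{\nu t}\delta(a_t)^{m-1}$. Let $O_t\subseteq K/M$ be the set on which the component of $kv_0$ orthogonal to $v_0$ has norm $<e^{-t/2}$. Outside $O_t$, we have $|a_t^{-1}kv_0|\ge e^{t/2}\delta(a_t)^{-1}$, and hence
\[
|(\pi(a_t)f)(k)|\le Ce^{(N-m/2)t}|\kappa_t|\,\|f\|,
\]
where $N$ is independent of $m$. For large $m$, this is at most $Ce^{-t}|\kappa_t|\|f\|$.

For large $t$, we may regard $O_t$ as a subset of $\bar U$, lying between two balls about $1$ whose radii are constant multiples of $e^{-t/2}$. Its contribution to $\la\pi(a_t)f,\eta\ra$ is
\[
\kappa_t\int_{a_t^{-1}O_ta_t}\la f(\bar u),\eta(a_t\bar ua_t^{-1})\ra\,d\bar u.
\]
On $O_t$, we have $|\eta-\eta(1)|\le Ce^{-t/2}\|\eta\|_{C^1}$. The sets $a_t^{-1}O_ta_t$ exhaust $\bar U$, so the integral $J_tf$ of $f$ over them tends to $Jf$. Altogether,
\[
\bigl|\kappa_t^{-1}\la\pi(a_t)f,\eta\ra-\la J_tf,\eta(1)\ra\bigr|\le Ce^{-t/2}\|f\|\,\|\eta\|_{C^1}.
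\]
Apply this to the $f_i$ and to all $K$-translates of $\eta$. For $t\ge t_0$, we obtain
\[
\|\eta\|\le Ce^{Nt}\max_{i,\,k\in K}|\la\pi(ka_t)f_i,\eta\ra|+Ce^{-t/2}\|\eta\|_{C^1}.
\]
If $\eta$ has type $\tau$, a choice $t=C+C\log\la\tau\ra$ makes the last term at most $\frac12\|\eta\|$.
\end{proof}

\begin{corollary}\label{cor:ps}
Let $W$ be a finite-dimensional $P$-module.
\begin{enumerate}
\item $I(W)$ is a Harish-Chandra module, and $I^\infty(W)$ is minimal.
\item If $W$ is irreducible and $E$ globalises a Harish-Chandra module $V$, then every $(\g,K)$-map $V\to I(W^\vee)$ extends continuously to $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
First, let $W$ be as in Proposition \ref{prop:lower}. By duality in finite dimensions, every $v\in I(W)(\tau)$ lies in $C\la\tau\ra^N\|v\|$ times the absolutely convex hull of the vectors $P_\tau\pi(g)f_i$ with $|g|\le C+C\log\la\tau\ra$. By Lemma \ref{lem:closure} (i), the $f_i$ therefore generate $I(W)$. Let $\phi$ be a map to a representation, and $p$ a continuous seminorm on the latter. Lemma \ref{lem:closure} (ii) and moderate growth give $p(\phi v)\le C\la\tau\ra^N\|v\|$. This proves (i).

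For $\phi:V\to I(W^\vee)$, the functionals $\ell_i(v)=\la f_i,\phi v\ra$ are $K$-finite, hence continuous on $E$. By Lemma \ref{lem:closure} (ii), $\la\pi(g)f_i,\phi v\ra=\ell_i(\pi(g^{-1})v)$. The lower bound gives $\|\phi v\|\le C\la\tau\ra^Nq(v)$ on $V(\tau)$, for some continuous seminorm $q$ on $E$. This proves (ii).

Now let $W$ be any irreducible module. The dual $F$ of $(\bigwedge^d\ger s)^{\otimes m}$ has the $P$-quotient $\delta^{-m}$. So $I^\infty(W)$ is a quotient of $I^\infty(W\otimes\delta^m)\otimes F$, and $I^\infty(W^\vee)$ is a closed subrepresentation of $I^\infty((W\otimes\delta^m)^\vee)\otimes F^*$. Both claims follow, by Lemma \ref{lem:min} (ii) and adjunction. Finally, (i) passes to extensions by Lemma \ref{lem:min} (iii).
\end{proof}

Call a $P$-module \emph{locally finite} if it is a union of finite-dimensional continuous modules. These form a Grothendieck category, which therefore has enough injectives. For such a module $J$, let $I(J)$ be the union of the $I(W)$ over the finite-dimensional $W\subseteq J$.

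\begin{lemma}\label{lem:inj}
If $J$ is an injective locally finite $P$-module, then $I(J)$ is injective in the category of all $(\g,K)$-modules.
\end{lemma}

\begin{proof}
By Zorn's lemma and \eqref{eq:frob}, it suffices to extend a $(\ger p,M)$-map $\psi:V'\to J$ to $V$, where $V'\subseteq V$ are finitely generated $(\g,K)$-modules. Both are finitely generated over $\ger a\oplus\ger u$, so $\psi$ has finite rank. Thus, it vanishes on $\ger u^jV'$ for some $j$, and on $\ger iV'$ for some ideal $\ger i\subseteq S(\ger a)$ of finite codimension.

By Lemma \ref{lem:ar}, $\psi$ factors through the image $\bar V'$ of $V'$ in $\bar V=V/\ger u^lV$, for some $l$. The module $\bar V$ is finitely generated over $S(\ger a)$. By the commutative Artin--Rees lemma, $\psi$ vanishes on $\bar V'\cap\ger i^n\bar V$ for some $n$. Now
\[
Y=\{v\in\bar V\mid\U(\ger u)v\subseteq\ger i^n\bar V\}
\]
is a $(\ger p,M)$-submodule. It has finite codimension, because $\U(\ger u)$ acts on $\bar V$ through a finite-dimensional algebra. So $\psi$ is defined on a submodule of the finite-dimensional $P$-module $\bar V/Y$, and extends by the injectivity of $J$.
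\end{proof}

The next lemma is the subrepresentation theorem for $G$; compare \cite[\S~6.1]{fno}.

\begin{lemma}\label{lem:sub}
A simple Harish-Chandra module embeds in $I(W)$ for some irreducible $W$. Every Harish-Chandra module has finite length, embeds in some $I(W)$, and is a quotient of some $I(W')$, with $W$ and $W'$ finite-dimensional.
\end{lemma}

\begin{proof}
Beilinson--Bernstein \cite[Theorem 1]{bb} prove that a non-zero finitely generated module $V$ over a complex reductive Lie algebra satisfies $V\ne[\ger b,\ger b]V$ for all Borel subalgebras $\ger b$ in a dense Zariski open set. A Borel subalgebra $\ger b\subseteq\ger p_\C$ has an open $K_\C$-orbit, and $[\ger b,\ger b]\supseteq\ger u$. Hence, $V/\ger uV\ne0$ for every non-zero Harish-Chandra module. Being finitely generated over $S(\ger a)$, this space has an irreducible finite-dimensional $P$-quotient. The first claim follows from \eqref{eq:frob}.

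Each $I(W)$ has finite length, since both it and its dual $I(W^\vee)$ are Noetherian. The centre of $\U(\g)$ acts on a Harish-Chandra module $V$ through a finite-dimensional algebra. By Harish-Chandra's homomorphism, only finitely many irreducible $W$ give $I(W)$ a prescribed infinitesimal character. So $V$ has only finitely many simple subquotients up to isomorphism, and being admissible, it has finite length.

Embed the socle of $V$ in an injective $I(J)$, and extend the embedding to $V$. The extension is injective and takes values in some $I(W)$. The last claim follows by duality.
\end{proof}

\subsection{Proof of Theorem \ref{th:ss}}

For a Harish-Chandra module $V$, choose an embedding $V\subseteq I(W)$, and let $\Psi(V)$ be the closure of $V$ in $I^\infty(W)$. This is a globalisation.

Consider a homomorphism $V\to V'\subseteq I(W')$. By Lemma \ref{lem:inj}, it extends to $I(W)\to I(W'')$ for some finite-dimensional $W''\supseteq W'$. This extension is continuous by Corollary \ref{cor:ps} (i). Hence, $\Psi(V)$ is independent of the embedding and functorial in $V$. The functor $\Psi$ is left exact, since a closed subrepresentation is the closure of its $K$-finite vectors.

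For an arbitrary $(\g,K)$-module $V$, let $\Psi(V)$ be the union of the $\Psi(V')$ over the Harish-Chandra submodules $V'\subseteq V$. We obtain a left exact functor from all $(\g,K)$-modules to vector spaces. Its derived functors have two properties.

First, $R^i\Psi=0$ for $i>\dim\g/\ger k$. Indeed, $\Ext^i_{(\g,K)}$ is relative Lie algebra cohomology and vanishes in these degrees \cite[Chapter I]{bw}, so all modules have injective resolutions of length at most $\dim\g/\ger k$.

Secondly, $R^i\Psi(I(W))=0$ for $i>0$ and finite-dimensional $W$. Indeed, let $J^\bullet$ be an injective resolution of $W$ by locally finite $P$-modules. By Lemma \ref{lem:inj}, $I(J^\bullet)$ is an injective resolution of $I(W)$. The complex
\[
\Psi(I(J^\bullet))=\bigl(C^\infty(K)\otimes J^\bullet\bigr)^M
\]
is exact in positive degrees, because $M$ is compact.

For a Harish-Chandra module $V$, Lemma \ref{lem:sub} provides an exact sequence
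\[
0\to V'\to I(W)\to V\to0.
\]
It yields injections $R^i\Psi(V)\to R^{i+1}\Psi(V')$ for $i\ge1$. By descending induction on $i$, all higher derived functors vanish on all Harish-Chandra modules. In particular, $I^\infty(W)\to\Psi(V)$ is surjective, so $\Psi(V)$ is minimal.

Let $V$ be simple and $E$ any globalisation. By Lemma \ref{lem:sub} and Corollary \ref{cor:ps} (ii), the identity of $V$ extends to a morphism $E\to\Psi(V)$. This is an isomorphism by Lemma \ref{lem:min} (i). Thus, \eqref{eq:goal} holds for simple modules. The general case follows from Lemma \ref{lem:min} (iii) by induction on the length. \qed

\subsection{Groups for which the zero ideal is adapted}\label{subs:base}

We return to a general connected Lie group $G$.

\begin{proposition}\label{prop:base}
If $[\ger k,\ger r]=0$, then every Harish-Chandra module has a unique $SF$-globalisation.
\end{proposition}

\begin{proof}
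The centraliser of $\ger r$ is an ideal containing $\ger k$. Its radical is the centre $\ger z(\ger r)$, so it equals $\ger s\oplus\ger z(\ger r)$ for a semisimple ideal $\ger s$ of $\g$. Write $\g=\ger s\oplus\g_2$. Then $\ger k$ acts on $\g_2$ through the Abelian ideal $\ger z(\ger r)$. This action is both nilpotent and semisimple, so $[\ger k,\g_2]=0$.

Choose the subalgebra $\ger l\subseteq\ger s$ of an Iwasawa decomposition so that $\ger k\subseteq\ger l\oplus\g_2$. The analytic subgroup of $[\ger l,\ger l]$ is compact and normalised by $K$, so it lies in $K$. The centre of $\ger l$ and $\g_2$ both commute with $K$, so they preserve the spaces $V(\tau)$ of a Harish-Chandra module $V$. It follows that $\ger l$ acts locally finitely, that $V$ is finitely generated over $\ger s$, and that $\U(\g_2)$ acts through a finite-dimensional algebra $\mathcal B$ of $\ger s$-endomorphisms. As $\g_2$ has only finitely many simple constituents in $V$, each generalised $\ger l$-isotypic component contains only finitely many $K$-types.

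Thus, Theorem \ref{th:ss} applies to $V$ and gives a representation $E$ of $S$, on which $\mathcal B$ acts continuously. Exponentiating in $\mathcal B$ makes $E$ an $SF$-representation of $\tilde G$, and it descends to $G$ by Lemma \ref{lem:closure} (iii). Uniqueness follows by restriction to $S$.
\end{proof}

\section{Globalisation for connected Lie groups}\label{sec:even}

In this section, we prove Theorem A for a connected Lie group $G$ and an arbitrary adapted ideal $\n$.

\begin{theorem}\label{th:even}
Let $V$ be a Harish-Chandra $(\g,K)$-module.
\begin{enumerate}
\item Every globalisation of $V$ is minimal.
\item If $V$ is simple and has a globalisation, then it is $\n$-unitarisable.
\item If $V\in\HC_\n(\g,K)$, then $V$ has a globalisation.
\end{enumerate}
\end{theorem}

The proof is given in Subsection \ref{subs:proof}, after three preparatory steps.

\subsection{The spectrum of an Abelian ideal}

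Let $\ger a\subseteq\n$ be an Abelian ideal of $\g$. Identify $R=S(\ger a)$ with the polynomials on the real dual $\ger a^*$, by sending $X\in\ger a$ to $\xi\mapsto i\xi(X)$.

The algebra $R^K$ preserves each $V(\tau)$. So $V$ is the direct sum of the spaces $V^{\ger q}$ of vectors killed by a power of $\ger q$, where $\ger q$ runs through the maximal ideals of $R^K$. These are submodules, because $[X,\ger q^{k+1}]\subseteq R\ger q^k$ for $X\in\g$. The sum is finite, since $V$ is finitely generated.

Fix $\ger q$, and let $Z\subseteq\ger a^*$ be its real zero set. Invariants separate the orbits of a compact group, so $Z$ is empty or a single $K$-orbit. Let $\ger j\subseteq R$ be the ideal of all polynomials vanishing on $Z$.

\begin{lemma}\label{lem:spec}
Let $V=V^{\ger q}\ne0$.
\begin{enumerate}
\item If $V$ is $\n$-unitarisable, then $Z$ is non-empty and $G$-stable, and $\ger jV=0$.
\item If $E$ globalises $V$, then $Z$ is non-empty and $G$-stable, and each continuous seminorm on $E$ vanishes on $\ger j^kE$ for some $k$. If moreover $\ger jV=0$, then the action of $R/\ger j$ on $E$ extends to a continuous action of $C^\infty(Z)$.
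\end{enumerate}
\end{lemma}

\begin{proof}
(i) The algebra $R^K$ acts on each $V(\tau)$ by normal operators, so $\ger qV=0$. In particular, an invariant $|\xi|^2$ acts by a scalar. Hence, the coordinate functions act by bounded commuting self-adjoint operators on the Hilbert completion. Their joint spectrum is non-empty, $K$-stable, and contained in $Z$, so it equals $Z$. Thus, $\ger j$ is the annihilator of $V$ in $R$. This annihilator is $\ad\g$-stable, so $Z$ is $G$-stable.

(ii) Write $\varphi\in C_c^\infty(\ger a^*)$ as $\varphi(\xi)=\int\hat\varphi(X)e^{i\xi(X)}dX$, and put
\[
\varphi v=\int_{\ger a}\hat\varphi(X)\pi(\exp X)v\,dX.
\]
By polynomial growth, this defines an action compatible with those of $R$ and $G$. For each $p$, there are $q$ and $m$ such that
\begin{equation}\label{eq:order}
p(\varphi v)\le C\|\varphi\|_{C^m}\,q(v)
\end{equation}
for all $\varphi$ supported in a given compact set.

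If $\varphi$ vanishes near $Z$, then $\varphi\in C_c^\infty(\ger a^*)\ger q^k$ for all $k$. So $\varphi$ kills $V$, and hence $E$. If $\theta_0\in C_c^\infty(\ger a^*)$ equals $1$ near $0$, then $\theta_0(\cdot/r)v\to v$ as $r\to\infty$. It follows that every test function equal to $1$ near $Z$ acts as the identity. The support of the action is therefore a non-empty $G$-stable subset of $Z$, so it equals $Z$.

Choose cut-offs $\theta_\varepsilon$, equal to $1$ near $Z$ and supported within distance $\varepsilon$ of $Z$, whose derivatives of order $j$ are $O(\varepsilon^{-j})$. For $b\in\ger j^{m+1}$, we have $bv=(b\theta_\varepsilon)v$ and $\|b\theta_\varepsilon\|_{C^m}=O(\varepsilon)$. By \eqref{eq:order}, $p$ vanishes on $\ger j^{m+1}E$.

Finally, $C^\infty(\ger a^*)$ acts on $E$ by means of a cut-off. The real algebraic set $Z$ is homogeneous, hence non-singular. So every smooth function vanishing on $Z$ lies in $\ger j\,C^\infty(\ger a^*)$. This proves the last claim.
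\end{proof}

\subsection{Imprimitivity}

Assume that $Z$ is non-empty and $G$-stable. Fix $\lambda\in Z$, let $\ger m\subseteq R$ be its maximal ideal, and put $H=G_\lambda^\circ$ and $K_H=K\cap H$. The $K$-orbits on the covering space $G/H$ of $Z$ are open, so $G=KH$. Hence, $H/K_H=G/K$, and $K_H$ is maximally compact in $H$.

We claim that $\n$ is adapted for $H$. For $X\in\n$, the curve $\exp(tX)\lambda$ is polynomial and bounded, so it is constant. Thus, $\n\subseteq\ger h$, and $\n$ fixes $Z$ pointwise. Let $\ger h_0\subseteq\ger h$ be the kernel of the action of $\g$ on the span of $Z$. Since $G$ acts on this span through a relatively compact group, the solvable ideals of $\ger h/\ger h_0$ are central. For the radical $\ger r_H$ of $\ger h$, this gives $[\ger h,\ger r_H]\subseteq\ger h_0\cap\ger r_H\subseteq\ger r$. Therefore,
\[
[\ger k_H,\ger r_H]=[\ger k_H,[\ger k_H,\ger r_H]]\subseteq[\ger k,\ger r]\subseteq\n.
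\]

The ring $R/\ger j$ consists of the $K$-finite functions on $Z=K/K_\lambda$, so it is the coordinate ring of $K_\C/(K_\lambda)_\C$. We use the algebraic imprimitivity theorem \cite{cps}, \cite[\S~2.2]{ge}. It states that $V\mapsto V_\lambda=V/\ger mV$ is an equivalence from locally finite $K$-equivariant $R/\ger j$-modules to locally finite $K_\lambda$-modules, with inverse $K$-finite induction.

\begin{lemma}\label{lem:imp}
Let $V$ be a Harish-Chandra module with $\ger jV=0$.
\begin{enumerate}
\item $V_\lambda$ is a Harish-Chandra $(\ger h,K_H)$-module. If $V\in\HC_\n(\g,K)$, then $V_\lambda\in\HC_\n(\ger h,K_H)$.
\item If $E$ globalises $V$, then $E_\lambda=E/\overline{\ger mE}$ globalises $V_\lambda$, and the map $E\to C^\infty(K,E_\lambda)$, $v\mapsto(k\mapsto[k^{-1}v])$, is a topological embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\g=\ger h+\ger k$, the module $V$ is finitely generated over $\ger h$. Admissibility of $V_\lambda$ follows from Frobenius reciprocity, as $K_H$ has finite index in $K_\lambda$. For the second claim, Lemma \ref{lem:filt}, exactness, and Frobenius reciprocity reduce us to showing that $V_\lambda$ is $\n$-unitarisable if $V$ is.

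For $v,w\in V$, the functional $b\mapsto\la bv,w\ra$ on $R/\ger j$ is $K$-finite. So it is integration over $Z$ against a unique $h(v,w)\in R/\ger j$. The form $h$ is $K$-equivariant and $R$-sesquilinear. It is $\n$-invariant, because $\n$ commutes with $R/\ger j$. Since $\int_Z|b|^2h(v,v)\ge0$ for all $b$, we have $h(v,v)\ge0$. Evaluation at $\lambda$ gives a semi-definite form on $V_\lambda$, invariant under $K_\lambda$ and $\n$. The module induced from its radical consists of null vectors of $V$, so the radical is zero.

(ii) By Lemma \ref{lem:spec}, there is a continuous multiplication map
\[
\mu:C^\infty(Z,E)=C^\infty(Z)\hot E\to E.
\]
For $f\in C^\infty(K,E)$, define
\[
\Phi(f)=\mu\Bigl(k\lambda\mapsto\int_{K_\lambda}\pi(kk')f(kk')\,dk'\Bigr).
\]
If $f(k)=k^{-1}v$, then $\Phi(f)=v$.

Next, let $f(k)=c(k)\,bw$, with $c\in C^\infty(K)$, $b\in\ger m$, and $w\in E$. Expand $kb=\sum_ja_j(k)b_j$, a finite sum with $b_j\in R$. Then $\pi(k)f(k)=\sum_jb_j\,a_j(k)c(k)\pi(k)w$. Under $\mu$, the operator $b_j$ may be replaced by the scalar $b_j(k\lambda)$. Since $\sum_ja_j(k)b_j(k\lambda)=b(\lambda)=0$, we get $\Phi(f)=0$.

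Such $f$ span a dense subspace of $C^\infty(K,\overline{\ger mE})$, which is the kernel of the surjection $C^\infty(K,E)\to C^\infty(K,E_\lambda)$. So $\Phi$ induces a continuous left inverse of the map in (ii). The module induced from the kernel of $V_\lambda\to E_\lambda$ is killed by this embedding, so the kernel is zero. As $V_\lambda$ is dense in $E_\lambda$, Lemma \ref{lem:closure} (i) completes the proof.
\end{proof}

\subsection{Heisenberg ideals}

\begin{proposition}\label{prop:heis}
Let $\n$ be a Heisenberg algebra, possibly of dimension one, whose centre $\ger z$ is central in $\g$. Then Theorem \ref{th:even} holds for modules on which $\ger z$ acts by $i\lambda$, where $0\ne\lambda\in\ger z^*$.
\end{proposition}

\begin{proof}
Choose a $K$-stable complement $\ger w$ of $\ger z$ in $\n$. The Heisenberg group $\tilde N=\exp\n\subseteq\tilde G$ acts transitively on the affine space of all complements. So the stabiliser $G'$ of $\ger w$ in $G$ is connected and contains $K$, and $\g=\g'\oplus\ger w$. For the radical $\ger r'=\ger r\cap\g'$, we have $[\ger k,\ger r']\subseteq\n\cap\g'=\ger z$. By semisimplicity of the $\ger k$-action, $[\ger k,\ger r']=0$. Thus, Proposition \ref{prop:base} applies to $G'$ and its covers.

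Replace $G'$ by a connected cover of degree at most two, with maximal compact subgroup $K'$, such that $G'\to\mathrm{Sp}(\ger w)$ lifts to the metaplectic group. Let $(\mathscr S,\omega)$ be the smooth oscillator representation of $G'\ltimes\tilde N$ attached to $\lambda$. A $K$-invariant compatible complex structure on $\ger w$ gives creation and annihilation operators $a_j^*$ and $a_j$, a vacuum $\Omega\in\mathscr S$, and the Fock module $\mathcal F=\U(\n)\Omega$. The number operator $\mathcal N=\sum a_j^*a_j$ is $K$-invariant, so it acts locally finitely on $V$.

Suppose that the eigenvalues of $\mathcal N$ on $V$ are non-negative. The $a_j$ lower them by one, so they act locally nilpotently. Hence,
\begin{equation}\label{eq:fock}
V=\mathcal F\otimes V',\qquad V'=\textstyle\bigcap_j\ker a_j.
\end{equation}
For $X\in\g'$, let $Q(X)\in\U(\n)$ be the quadratic element that acts on $\mathscr S$ as $d\omega(X)$. The operators $X-Q(X)$ commute with $\n$ and make $V'$ a $(\g',K')$-module. It is admissible, since its $K'$-action differs by a character from that on the subspace $V'\subseteq V$. It is Noetherian, since $V$ is.

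If $V\in\HC_\n(\g,K)$, then \eqref{eq:fock} holds by Lemma \ref{lem:filt}. Let $E'$ be the $SF$-globalisation of $V'$. Then $\mathscr S\hot E'$ is an $SF_\n$-representation of $G'\ltimes\tilde N$, on which the kernel of $\g'\ltimes\n\to\g$ acts trivially. By Lemma \ref{lem:closure} (iii), it globalises $V$. This proves (iii).

Now let $E$ be any globalisation. We use the smooth Stone--von Neumann theorem of du Cloux, as stated in \cite[Proposition 3.1]{sun}. For a smooth Fr\'echet representation $E$ of $\tilde N$ with polynomial growth and central character $e^{i\lambda}$, it asserts that $E'=\Hom_{\tilde N}(\mathscr S,E)$ is a Fr\'echet space and that $\mathscr S\hot E'\to E$ is an isomorphism. In particular, the eigenvalues of $\mathcal N$ are non-negative, so \eqref{eq:fock} holds. The tensor product of the Fock form with a $K'$-invariant inner product on $V'$ proves (ii).

The group $G'$ acts on $E'$ by $\sigma(g)e=\pi(g)\circ e\circ\omega(g)^{-1}$, and
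\[
\Omega\otimes\sigma(g)e=\pi(g)\bigl(\omega(g)^{-1}\Omega\otimes e\bigr).
\]
This formula shows that $E'$ is an $SF$-representation. Since $\Omega\otimes E'$ is the joint kernel of the $a_j$ in $E$, it globalises $V'$. By Proposition \ref{prop:base}, $E'$ is determined by $V'$, so $E$ is determined by $V$. This proves (i).
\end{proof}

\subsection{Proof of Theorem \ref{th:even}}\label{subs:proof}

We argue by induction on $(\dim\n,\dim G)$, ordered lexicographically. For $\n=0$, parts (i) and (iii) are Proposition \ref{prop:base}, and (ii) is trivial. Let $\n\ne0$, and let $\ger a\subseteq\n$ be an Abelian ideal of $\g$ of maximal dimension.

\smallskip\noindent
\emph{Step 1: modules on which $\ger a$ acts by $i\lambda$, where $\lambda\in\ger a^*$ is fixed by $G$.} Pass to $G^+$. If the ideal $\ger a'=\ker\lambda$ is non-zero, then the closed vector subgroup $\exp\ger a'$ acts trivially on every globalisation of $V$. All three claims follow from the inductive hypothesis for $G^+/\exp\ger a'$ and $\n/\ger a'$.

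Otherwise, $\ger a$ is one-dimensional and central in $\g$, and $\lambda\ne0$. By maximality, $\ger a$ is the centre of $\n$. If $\n$ had class $c\ge3$, the $(c-1)$th term of its lower central series would be an Abelian ideal of dimension at least two. So $\n$ is a Heisenberg algebra, and Proposition \ref{prop:heis} applies.

This step uses the inductive hypothesis only for smaller $\dim\n$. It therefore holds for all such modules over $G^+$ as well.

\smallskip
By Lemma \ref{lem:min} (iii), we may assume from now on that $V=V^{\ger q}\ne0$. Under the hypothesis of each of (i)--(iii), Lemma \ref{lem:spec} shows that $Z$ is a $G$-orbit; for (iii), apply it to a simple quotient. If $Z$ is not a point, then $\dim H<\dim G$, and the theorem holds for $H$.

\smallskip\noindent
\emph{Step 2: proof of} (i). Let $E$ globalise $V$, and let $\phi:V\to F$ be a map to a representation. We may assume that $F$ globalises $\phi(V)$.

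Suppose first that $\ger jV=0$. If $Z$ is a point, Step 1 applies. Otherwise, $E_\lambda$ is minimal by induction, so $\phi$ induces a continuous map $E_\lambda\to F_\lambda$. By Lemma \ref{lem:imp} (ii) for $F$, the map $\phi$ is continuous.

In general, Lemma \ref{lem:min} (iii) now shows that each $E/\overline{\ger j^kV}$ is minimal. By Lemma \ref{lem:spec} (ii), any continuous seminorm $p$ on $F$ factors through $F/\overline{\ger j^kF}$ for some $k$. The induced map $V/\ger j^kV\to F/\overline{\ger j^kF}$ extends to $E/\overline{\ger j^kV}$. So $p\circ\phi$ is continuous for the topology of $E$.

\smallskip\noindent
\emph{Step 3: proof of} (ii). Lemma \ref{lem:spec} (ii) gives $\ger jV\ne V$, so $\ger jV=0$. If $Z$ is a point, Step 1 applies. Otherwise, choose a simple quotient $\psi:V\to V_\lambda\to V_1$ over $(\ger h,K_H)$. It has a globalisation by Lemma \ref{lem:imp} (ii), so it is $\n$-unitarisable by induction. The form
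\[
\la v,w\ra=\int_K\la\psi(k^{-1}v),\psi(k^{-1}w)\ra\,dk
\]
is invariant under $K$ and $\n$. Its radical is the kernel of the map \eqref{eq:frob}. This is a proper submodule, hence zero.

\smallskip\noindent
\emph{Step 4: proof of} (iii). By Lemma \ref{lem:imp} (i), $V/\ger mV=(V/\ger jV)_\lambda$ lies in $\HC_\n(\ger h,K_H)$. The elements $X-i\lambda(X)$, $X\in\ger a$, generate $\ger m$, so $\ger m^jV/\ger m^{j+1}V$ is a quotient of $\ger a_\C^{\otimes j}\otimes V/\ger mV$. By Lemma \ref{lem:filt}, all $V_k=V/\ger m^kV$ lie in $\HC_\n(\ger h,K_H)$.

We claim that $V_k$ has a globalisation $E_k$ over $H$. If $H\ne G$, this holds by induction. If $H=G$, pass to $G^+$, take $W$ from Lemma \ref{lem:ado}, and put
\[
V^\flat=\{u\in\Hom(W,V_k)\mid Xu-uX=i\lambda(X)u\text{ for all }X\in\ger a\}.
\]
This submodule of $W^*\otimes V_k$ lies in $\HC_\n(\g^+,K^+)$, and $\ger a$ acts on it by $i\lambda$. By Step 1, it has a globalisation. Each $v\in V_k$ defines a map
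\[
S(\ger a)/\ger a^kS(\ger a)\to V_k,\qquad X_1\dotsm X_j\mapsto(X_1-i\lambda(X_1))\dotsm(X_j-i\lambda(X_j))v.
\]
Its composite with $W\to S(\ger a)/\ger a^kS(\ger a)$ lies in $V^\flat$ and has $v$ in its image. So evaluation $V^\flat\otimes W\to V_k$ is surjective, and the claim follows from Lemma \ref{lem:closure} (iv).

Let $V'$ be the joint kernel of the maps $V\to\Ind_H^GE_k$ given by \eqref{eq:frob}. Then $V'\subseteq\ger m^kV$ for all $k$. Lemma \ref{lem:ar}, applied to $\ger h$ and the span of the $X-i\lambda(X)$, gives $V'=\ger mV'$. If $V'\ne0$, it has a simple quotient $V''$ with $V''=\ger mV''$. But $\ger jV''=0$ by Lemma \ref{lem:spec} (i), so this contradicts the imprimitivity theorem. Hence, $V'=0$, and $V$ has a globalisation by Lemma \ref{lem:closure} (iv). \qed

\section{Harish-Chandra supermodules}

In this section, we deduce Theorem A.

\subsection{Basic facts and definitions}

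From now on, $G$ is a real or \emph{cs} Lie supergroup with supergroup pair $(\g,G_0)$, as in Ref.~\cite{all}. We assume that $G_0$ is almost connected, and fix a maximal compact subgroup $K_0$.

An \emph{$SF$-representation} of $G$ is a graded $SF$-representation of $G_0$, together with a continuous $G_0$-equivariant action of $\g$ that extends the derived action. This is the notion of \cite[\S~3.2]{all} for the maximal scale. A \emph{Harish-Chandra $(\g,K_0)$-module} is a graded $(\g,K_0)$-module that is admissible and finitely generated. It is then finitely generated over $\U(\g_\ev)$, since $\U(\g)$ is. Morphisms are even.

Call a $G_0$-stable ideal $\n\subseteq\g_0$ \emph{adapted} if it contains $[\ger k_0,\ger r]$ and acts nilpotently on $\g$. The ideal generated by $[\ger k_0,\ger r]$ is adapted, because $[\g_0,\ger r]$ acts nilpotently on every finite-dimensional module.

Let $\HC_\n(\g,K_0)$ be the category of Harish-Chandra modules whose simple $(\g_0,K_0)$-subquotients are $\n$-unitarisable. By Lemma \ref{lem:filt}, Clifford theory, and averaging, this condition is unchanged if $K_0$ is replaced by $K_0^\circ$. Let $\CW_\n(G)$ be the category of $SF_\n$-representations of $G$ whose $K_0$-finite vectors form a Harish-Chandra module.

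\subsection{Globalisation of Harish-Chandra supermodules}

\begin{theorem}[general super Casselman--Wallach theorem]\label{th:super}
For every adapted ideal $\n$, the functor $E\mapsto E^{(K_0)}$ is an equivalence $\CW_\n(G)\to\HC_\n(\g,K_0)$. Every morphism $\phi:E\to F$ in $\CW_\n(G)$ has closed image and induces a topological isomorphism $E/\ker\phi\to\phi(E)$.
\end{theorem}

\begin{corollary}\label{cor:nash}
Let $G_0$ be a finite cover of an open subgroup of a real affine algebraic group. Let $\n$ be the Lie algebra of its unipotent radical, and assume that it acts nilpotently on $\g_\odd$. A Harish-Chandra $(\g,K_0)$-module has at most one smooth Fr\'echet globalisation of moderate growth for the algebraic scale. It has one if and only if it lies in $\HC_\n(\g,K_0)$.
\end{corollary}

\begin{proof}
The ideal $\n$ is adapted. In a Levi decomposition $g=l\exp X$, the algebraic scale is equivalent to $e^{|l|}(1+|X|)$, compare \cite[\S~2.1]{bk}. So the smooth representations of moderate growth for this scale are the $SF_\n$-representations.
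\end{proof}

\subsection{Proof of Theorem \ref{th:super}}

If $E\in\CW_\n(G)$, then all $(\g_0,K_0^\circ)$-subquotients of $E^{(K_0)}$ have globalisations over $G_0^\circ$. By Theorem \ref{th:even} (ii), $E^{(K_0)}\in\HC_\n(\g,K_0)$.

By Theorem \ref{th:even} (i), any morphism $E^{(K_0)}\to F^{(K_0)}$ extends uniquely to a continuous $G_0^\circ$-equivariant map $E\to F$. By density, the extension commutes with $K_0$ and $\g$. Since $G_0=K_0G_0^\circ$, the functor is fully faithful.

Let $V\in\HC_\n(\g,K_0)$, and let $E=E_\ev\oplus E_\odd$ be its globalisation over $G_0^\circ$. Each $k\in K_0$ defines a $(\g_0,K_0^\circ)$-map from $V$ to the twist of $E$ by $k$, which extends to $E$ by minimality. This makes $E$ an $SF_\n$-representation of $G_0$.

The complexification of $\g_\odd$ is a coefficient module. So $\g_\odd\otimes E$ is a minimal globalisation of $\g_\odd\otimes V$, and the action map $\g_\odd\otimes V\to V$ extends continuously to $\g_\odd\otimes E\to E$. Equivariance and the commutation relations hold by density. Hence, $E\in\CW_\n(G)$, and the functor is essentially surjective.

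Finally, $E/\ker\phi\to\overline{\phi(E)}$ is a morphism between two globalisations of the same module. It is an isomorphism by Lemma \ref{lem:min} (i). \qed

\section{Application: uniqueness for the maximal scale}

In this section, we prove Theorem B and exhibit non-reductive supergroups for which every Harish-Chandra module has a unique $SF$-globalisation. Here, $\n$ is the ideal generated by $[\ger k_0,\ger r]$.

Put $\ger v=[\g_0,\ger r]$. For $Y\in\g_0$, let $\ger v^+(Y)\subseteq\ger v$ be the sum of the generalised eigenspaces of $\ad Y$ whose eigenvalues have positive real part. Let $\ger e$ be the subalgebra generated by all $\ger v^+(Y)$. It is $G_0$-stable, so it is an ideal. The following distortion estimate is classical; compare \cite{osin}.

\begin{lemma}\label{lem:dist}
For $X\in\ger e$, we have $|\exp X|\le C\log(2+|X|)$. Hence, if $\n\subseteq\ger e$, then every $SF$-representation is an $SF_\n$-representation.
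\end{lemma}

\begin{proof}
For $X\in\ger v^+(Y)$, write $\exp X=\exp(rY)\exp(e^{-r\ad Y}X)\exp(-rY)$, with $r=C\log(2+|X|)$. This gives the estimate on $\ger v^+(Y)$.

Choose generators $X_1,\dotsc,X_s$ of $\ger e$ from these subspaces. In a free nilpotent Lie group on the $X_i$, the unit ball consists of products of a bounded number of elements $\exp(tX_i)$ with bounded $t$. Apply dilations, and project to $\exp\ger e$. Each $\exp X$ is then a product of a bounded number of elements $\exp(tX_i)$ with $|t|\le C(1+|X|)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem \ref{th:super} shows that (iii) implies (i).

\smallskip\noindent
\emph{\textup{(ii)} implies \textup{(iii)}.} Suppose that (iii) fails. By Lemma \ref{lem:dist}, $[\ger k_0,\ger v]=[\ger k_0,\ger r]\not\subseteq\ger e$. So $\ger k_0$ acts non-trivially on the nilpotent algebra $\ger v/\ger e$, and hence on its Abelianisation $\bar{\ger v}$.

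The algebra $\g_0$ acts on $\bar{\ger v}$ through the reductive algebra $\g_0/\ger v$, with imaginary eigenvalues only. Thus, the non-compact simple factors act trivially. The compact simple factors lie in the image of $\ger k_0$. It follows that $\bar{\ger v}=\bar{\ger v}^{\ger k_0}\oplus[\ger k_0,\bar{\ger v}]$ as $\g_0$-modules. Let $\ger w$ be a simple quotient of the second summand. The centre of $\g_0/\ger v$ acts on $\ger w$ within a division algebra, with imaginary eigenvalues. So $G_0^\circ$ preserves an inner product on $\ger w$, and $K_0^\circ$ acts non-trivially.

Dividing $\g_0$ by the kernel of $\ger v\to\ger w$ gives an extension of $\g_0/\ger v$ by $\ger w$. The cohomology of a reductive Lie algebra with coefficients in a non-trivial finite-dimensional simple module vanishes \cite[Theorem 10]{hs}. So the subalgebras complementary to $\ger w$ in this extension form an affine space over $\ger w$. The adjoint action of $G_0^\circ$ on it is by Euclidean motions, and $\exp\ger v$ gives all translations. Thus, (ii) fails.

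\smallskip\noindent
\emph{\textup{(i)} implies \textup{(ii)}.} Suppose that a homomorphism as in (ii) exists. We may assume that $K_0^\circ$ fixes the origin. Let $D\subseteq\mathrm{SO}(n)$ be the closure of the linear part of the image. Its derived group is the image of a compact semisimple subgroup of $G_0^\circ$ and is normal, so it lies in the image of $K_0^\circ$. Hence, irreducible $D$-modules remain irreducible under $K_0^\circ$. Choose a highest weight vector $u$ in an irreducible constituent of $(\C^n)^*$ on which $K_0^\circ$ acts non-trivially.

Let $D$ act on $C^\infty(D)$ by left translation, and let $x\in\R^n$ act by multiplication by $e^{f_x}$, where $f_x(c)=\la cu,x\ra$. This defines an $SF$-representation of $G_0^\circ$. Let $V_m$ be the span of the products of $m$ of the functions $f_x$. It is dual to the Cartan power generated by $u^{\otimes m}$, so the $V_m$ are irreducible and pairwise inequivalent under $K_0^\circ$. Thus, $V=\bigoplus_mV_m$ is a Harish-Chandra module, generated by $1$.

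The closure of $V$ in $C^\infty(D)$ is an $SF$-globalisation with a continuous norm. The inverse limit $\prod_mV_m$ of the finite-dimensional modules $V/\bigoplus_{j\ge m}V_j$ is an $SF$-globalisation without one. Induce both from $G_0^\circ$ to $G_0$, and apply $\U(\g)\otimes_{\U(\g_\ev)}-$. This replaces each space by a finite sum of copies of itself. We obtain two non-isomorphic $SF$-globalisations of one Harish-Chandra $(\g,K_0)$-module, so (i) fails.
\end{proof}

For instance, the super Poincar\'e groups in dimension at least three satisfy (ii). The next corollary applies when $G_0$ is a parabolic subgroup of a real reductive group, an affine group $\mathrm{GL}(n,\R)\ltimes\R^n$, or a Poincar\'e group extended by dilations.

\begin{corollary}\label{cor:par}
Suppose that some $Y\in\g_0$ commutes with $\ger k_0$, and that the eigenvalues of $\ad Y$ have non-negative real part on $\g_0$ and positive real part on $\n$. Then every Harish-Chandra $(\g,K_0)$-module has a unique $SF$-globalisation.
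\end{corollary}

\begin{proof}
We have $\n\subseteq\ger v^+(Y)$, so Lemma \ref{lem:dist} applies. On a simple Harish-Chandra $(\g_0,K_0)$-module $V$, the element $Y$ acts locally finitely. By finite generation, the real parts of its eigenvalues attain a minimum, which is not attained on $\n V$. So $\n V\ne V$, and therefore $\n V=0$. In particular, $V$ is $\n$-unitarisable, and the claim follows from Theorem \ref{th:super}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{all} A.~Alldridge, \emph{Fr\'echet globalisations of Harish-Chandra supermodules}, arXiv:1403.4055.

\bibitem{bb} A.~Beilinson and J.~Bernstein, \emph{A generalization of Casselman's submodule theorem}, Representation theory of reductive groups (Park City, 1982), Progr. Math. 40, Birkh\"auser, 1983, 35--52.

\bibitem{bk} J.~Bernstein and B.~Kr\"otz, \emph{Smooth Fr\'echet globalizations of Harish-Chandra modules}, Israel J. Math. 199 (2014), 45--111.

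\bibitem{bw} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitre I}, Hermann, 1971.

\bibitem{cas} W.~Casselman, \emph{Canonical extensions of Harish-Chandra modules to representations of $G$}, Canad. J. Math. 41 (1989), 385--438.

\bibitem{cd} C.~Champetier and P.~Delorme, \emph{Sur les repr\'esentations des groupes de d\'eplacements de Cartan}, J. Funct. Anal. 43 (1981), 258--279.

\bibitem{cwyz} K.~Y.~Chan, K.~Wu, J.~Yu, and H.~Zhang, \emph{Stability of the smooth Casselman--Jacquet functor}, arXiv:2606.06243.

\bibitem{cps} E.~Cline, B.~Parshall, and L.~Scott, \emph{A Mackey imprimitivity theory for algebraic groups}, Math. Z. 182 (1983), 447--471.

\bibitem{dc} F.~du Cloux, \emph{Sur les repr\'esentations diff\'erentiables des groupes de Lie alg\'ebriques}, Ann. Sci. \'Ecole Norm. Sup. (4) 24 (1991), 257--318.

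\bibitem{duf} M.~Duflo, \emph{Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques}, Acta Math. 149 (1982), 153--213.

\bibitem{fno} J.~Frahm, K.-H.~Neeb, and G.~\'Olafsson, \emph{Nets of standard subspaces on non-compactly causal symmetric spaces}, arXiv:2303.10065.

\bibitem{ge} Y.~Gaudillot-Estrada, \emph{Covariant representations of algebraic group actions and applications}, arXiv:2603.06259.

\bibitem{hs} G.~Hochschild and J.-P.~Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. 57 (1953), 591--603.

\bibitem{ks} M.~Kashiwara and W.~Schmid, \emph{Quasi-equivariant $\mathcal D$-modules, equivariant derived category, and representations of reductive Lie groups}, Lie theory and geometry, Progr. Math. 123, Birkh\"auser, 1994, 457--488.

\bibitem{osin} D.~V.~Osin, \emph{Exponential radicals of solvable Lie groups}, J. Algebra 248 (2002), 790--805.

\bibitem{sun} B.~Sun, \emph{On representations of real Jacobi groups}, arXiv:1004.5508.

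\bibitem{wal} N.~R.~Wallach, \emph{Real reductive groups II}, Academic Press, 1992.

\bibitem{xy} J.~Xiao and J.~Yu, \emph{A proof of Casselman's comparison conjecture}, arXiv:2611.25367.

\end{thebibliography}

\end{document}
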